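\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
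\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\title{Non-critical adjoint $L$-values and congruences of Bianchi Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a $\Lambda$-adic form of the Doi--Hida--Ishii conjecture for an imaginary quadratic field with character $\alpha$. In the ordinary Iwasawa cohomology of the Bianchi threefold, the congruence module between the base-change part and the rest is cyclic, and it is cut out by the non-critical value $L_p(1,\ad(f)\otimes\alpha)$ of the $p$-adic symmetric square $L$-function. The equality is integral and allows arbitrary tame ramification. We also identify the error terms in Lee's interpolation of the complex values $L(1,\ad(f)\otimes\alpha)$, and prove an integral period relation in families.
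\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Hida \cite{H81} showed that the algebraic part of $L(1,\ad(f))$ measures congruences between a newform $f$ and other eigenforms. Let $K$ be a quadratic field with character $\alpha$. It was conjectured in \cite{DHI,H99} that $L(1,\ad(f)\otimes\alpha)$ does the same for congruences between the base change of $f$ and forms over $K$ which are not base changes. Tilouine and Urban \cite{TU} proved a form of this for a single newform. When $K$ is imaginary, their assumptions include trivial Nebentype, minimal level prime to $p$ and to the discriminant, and an odd number of inert primes in the level.

From now on $K$ is imaginary, so that the value is non-critical. Lee \cite{Lee} interpolated it along a Hida family, as a step towards a version of \cite{TU} in families. He also suggested that the zeros of such a function should be the points where base-change components of the Bianchi eigenvariety meet other components.

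There are two obstacles. Lee's function is defined only up to a factor in the fraction field, which is hidden in uncontrolled error terms. It is also built from cohomology over the line of parallel weights. Bianchi Hida families are curves over a two-dimensional weight space, and Calegari and Mazur \cite{CM} predict that only twists of base-change families and CM families lie over that line. So the other components should usually have only finitely many classical points, and they have to be detected through torsion classes.

We determine the congruence module over the whole weight space.

\subsection{Main result}

Let $K$ have discriminant $-D$ and class number $h$. Let $\O$ be a sufficiently large $p$-adic ring of integers with residue field $\F$, and put $\Lambda=\O[[1+p\Z_p]]$. Let $\bar\rho:G_\Q\to\GL_2(\F)$ be the residual representation of a Hida family.

\begin{hyp}
The prime $p\ge5$ splits in $K$ and does not divide $h$. The restriction of $\bar\rho$ to $G_K$ is absolutely irreducible, and the two characters in $\bar\rho|_{G_{\Q_p}}$ are distinct.
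\end{hyp}

Let $\omega$ be the Teichm\"uller character, and let $\psi$ be the Dirichlet character of order prime to $p$ such that $\psi\omega$ lifts $\det\bar\rho$. Write $\psi=\psi'\psi_p$, with $\psi_p$ a power of $\omega$ and $\psi'$ unramified at $p$. Let $\Sigma$ be any finite set of primes other than $p$, such that $K$ and $\bar\rho$ are unramified outside $S=\Sigma\cup\{p\}$. A subscript $S$ on an $L$-function removes the Euler factors at $S$.

Let $\T$ be the local ordinary Hecke algebra over $\Q$ of all families with residual representation $\bar\rho$ and tame character $\psi$ which are unramified outside $S$. Let $\M$ be the corresponding localization of the degree two ordinary Iwasawa cohomology over $K$. It is a torsion module over an Iwasawa algebra in two variables. Let $J$ be the kernel of the base-change map from Hecke operators over $K$ to $\T$. Precise definitions are in Section \ref{2}. Put
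\[
\M_\bc=\M[J],\qquad \M^\bc=(\M/J\M)/(\Lambda\text{-torsion}),\qquad \mb C=\operatorname{coker}(\M_\bc\to\M^\bc).
\]
We call $\mb C$ the \emph{base-change congruence module}.

A weight two point $P$ of $\T$ gives an eigenform $f_P$, with $U_p$-eigenvalue $a_p$, Nebentype $\psi'\eta_P$ and canonical periods $\Omega_P^\pm$. Let $\chi$ range over the characters of $\Z_p^\times$ which agree with $\omega$ on $\mu_{p-1}$. There is a two-variable $p$-adic $L$-function $\mc L_p$ with
\begin{equation}\label{interp}
\mc L_p(P,\chi)=\left(\frac{\psi'(p)}{a_p^2}\right)^{n}G(\eta_P\chi)\,\frac{2\pi i\,L_S(0,\ad(f_P)\otimes\alpha\chi^{-1})}{\Omega_P^+\Omega_P^-}
\end{equation}
whenever $\chi$ has finite order and its conductor $p^n$ exceeds that of $\eta_P$. Here $G$ is a Gauss sum, and the values are critical. This is an imprimitive, integrally normalized form of the function of Schmidt \cite{Sch} and Hida \cite{H90}; we construct it in Proposition \ref{asai}. The character $\id:x\mapsto x$ corresponds to the non-critical point $s=1$, and we set
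\[
\mc L=\mc L_p(\,\cdot\,,\id).
\]

\begin{main}
The modules $\M_\bc$ and $\M^\bc$ are free of rank one over $\T$. The element $\mc L$ lies in $\T$, and in suitable bases the natural map $\M_\bc\to\M^\bc$ is multiplication by $\mc L$. In particular
\[
\mb C\cong\T/(\mc L).
\]
\end{main}

\begin{rem}\leavevmode
\begin{enumerate}
\item A base-change component of the Bianchi Hecke algebra is generically reduced exactly when $\mc L$ is non-zero on it. If $\mc L$ is not a zero divisor, then every zero of $\mc L$, in characteristic $0$ or $p$, lies on a non-base-change component (Corollary \ref{meet}).
\item The degree two eigenclass left free in \cite{Lee} has a natural choice, for which Lee's construction returns $\mc L$. The error terms are then given by a Bockstein operator. If the eigenclass is instead taken primitive modulo torsion, the resulting function is a unit whenever all parallel components are base changes (Corollary \ref{error}).
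\item We obtain the period relation $u_1\sim\Omega^+\Omega^-$ of \cite{TU} at every weight two point of $\T$, without the assumptions recalled above (Theorem \ref{period}). Families of tame character $\alpha\omega^j$, as in \cite{Lee}, are included.
\end{enumerate}
\end{rem}

\subsection{Outline}

Section \ref{2} collects background. In Section \ref{3} we define an evaluation map $\LL$ on $H^2$ by integrating over a modular curve. It is Lee's $\Lambda$-adic version of Hida's linear form \cite{H99}, with a tame twist added. The proof then has two steps.

\begin{enumerate}[label=(\alph*)]
\item The Poincar\'e dual of $\LL$ gives an eigenclass $\Phi$ in $H^1$. In Section \ref{4} we show that $\Phi$ is primitive and compute its periods. As in \cite{TU}, this comes from comparing the linear form with a twisted standard $L$-value which is a $p$-adic unit. We use cyclotomic twists of $3$-power conductor in place of their anticyclotomic twists.
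\item Differentiating in the anti-parallel weight direction gives a Bockstein operator $\partial:H^1\to H^2$, of the kind studied in \cite{HT,KR}. In Section \ref{5} we prove that $\LL(\partial\Phi)$ is a unit multiple of $\mc L$. We use a family version of the $p$-adic Asai $L$-function of Loeffler and Williams \cite{LW}, who build on \cite{Gha}. They observed that for a base change it factors and can have a pole. We compute the residue by showing that, at the pole, the Siegel unit class modulo $p^n$ becomes a congruence homomorphism, which agrees with the Bockstein cocycle.
\end{enumerate}
Section \ref{6} combines the two steps.

\subsection{Further directions}

The Main Theorem is a main conjecture for a congruence module. We do not identify $\mb C$ with an invariant of a Selmer group; that would require an $R=\T$ theorem for Bianchi torsion classes. For a related reason, we show that every intersection point is a zero of $\mc L$ only where $\M$ has multiplicity one. We also do not prove that $\mc L$ is non-zero on every component.

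\section{Preliminaries}\label{2}

Fix an isomorphism $\overline{\Q}_p\cong\C$, and write $x\sim y$ if $x$ is a $p$-adic unit times $y$. We assume that $\O$ contains the finitely many roots of unity of order prime to $p$ used below. Identify $\O_K\otimes\Z_p$ with $\Z_p^2$, and regard $\delta=\sqrt{-D}$ as an element of $\Z_p^\times$ through the first factor. Put $\mb e(x)=e^{2\pi ix}$ and $u(x)=\sm1x01$. The letter $E$ denotes either $\Q$ or $K$.

\subsection{Hecke algebras}\label{hecke}

For a place $v$ of $E$ above $\Sigma$, let $\mathrm{sw}_v$ be the Swan conductor of $\bar\rho$ at $v$. Our tame levels are
\[
\mf n_E=\prod_{v\mid\Sigma}v^{2+\mathrm{sw}_v},\qquad \mf n_\Q=(N).
\]
Let $\T$ be the localization of Hida's ordinary Hecke algebra of tame level $N$ and character $\psi$ at the maximal ideal $\mf m$ defined by $\bar\rho$, by the residual $U_p$-eigenvalue of the given family, and by $U_q\equiv0$ for $q\in\Sigma$. This choice of level follows \cite{Wil,EPW}. The ring $\T$ is finite and free over $\Lambda$.

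A \emph{weight two point} is a homomorphism $P:\T\to\O'$, with $\O'$ the integers of a finite extension, whose restriction $\epsilon$ to $1+p\Z_p$ has finite order. These points are Zariski dense. We put $\eta_P=\psi_p\epsilon$ and write $f_P=\sum a_\Q(n)q^n$ for the eigenform.

Let $\pi$ be the base change to $E$ of a weight two newform lifting $\bar\rho$, and let $d_v$ be the degree of its Euler factor at $v\mid\Sigma$. Swan conductors are unchanged by reduction, so $\pi_v$ has conductor exponent $2+\mathrm{sw}_v-d_v$. Hence on vectors of level $\mf n_E$ the operator $U_v$ has the simple eigenvalue $0$, and its other $d_v$ eigenvalues are $p$-adic units. Localization at $\mf m$ therefore retains at most one line in $\pi$, with $U_v=0$. In particular the fibres of $\T[1/p]$ in weight two are reduced, and $\T$ is reduced. We write $F_P$ for the normalized Bianchi eigenform on this line in the base change of $f_P$, and $a_K(\mf a)$ for its eigenvalues. It is cuspidal, and $a_K(p)=a_p^2$.

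Put $\Lambda_\Q=\Lambda$ and $\Lambda_K=\O[[(1+p\Z_p)^2]]$. The norm gives a map $\Lambda_K\to\Lambda$. It is split by $[x]\mapsto[(x^{1/2},x^{1/2})]$, and we write
\[
\Lambda_K=\Lambda[[t]],\qquad 1+t=[(\exp(p/2),\exp(-p/2))].
\]
The base-change map from the abstract Hecke algebra over $\Lambda_K$ to $\T$ is the one which sends an operator to its eigenvalues on the forms $F_P$. Its kernel $J$ contains $t$.

The base-change map is surjective. Indeed, its image $B$ contains $U_p$ and the traces on $G_K$ of the Galois representation $\rho$ over $\T$. By \cite{Car}, we may assume that $\rho(G_K)\subset\GL_2(B)$. Absolute irreducibility shows that the image of complex conjugation is a scalar $\lambda$ times an element of $\GL_2(B)$. Then $\lambda^2\in B$, so $\lambda\in B$ by Hensel's lemma, and $B$ contains all traces of $\rho$. We denote the preimage of $\mf m$ again by $\mf m$.

\subsection{Cohomology with values in measures}

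Let $Y_E(r)$ be the adelic locally symmetric space of level $U_0(\mf n_Ep^r)$. Its stabilizers have order prime to $p$. Define a character of $\O_{E,p}^\times$ by $\kappa_E(x)=\psi_p(N_{E/\Q}x)[\langle x\rangle]\in\Lambda_E^\times$, and put $\kappa=\kappa_\Q$. For a finite $\Lambda_E$-algebra $A$, let $\mc C(A)$ be the continuous $A$-valued functions on $\O_{E,p}$, with
\[
(\varphi|\gamma)(z)=\kappa_E(cz+d)\,\varphi\!\left(\frac{az+b}{cz+d}\right),\qquad\gamma=\sm abcd .
\]
Let $\mc D(A)$ be the dual space of measures. Twisting by $\psi'(N_{E/\Q}d)$ at the tame level, we set
\[
H^i_E(A)=H^i_c(Y_E(1),\mc D(A)\otimes\psi')_{\mf m},\qquad \M=H^2_K(\Lambda_K).
\]

We use the following standard facts from Hida theory; see \cite{GS,H93,H94} and \cite[\S6]{KT}. Since $\mf m$ is not Eisenstein, supports play no role.

\begin{enumerate}[label=(H\arabic*)]
\item The groups $H^i_E(A)$ are computed by tensoring $A$ with a complex of finite free $\Lambda_E$-modules. It lies in degree $1$ if $E=\Q$, and in degrees $1,2$ if $E=K$. For $E=K$ the differential is injective and $\M$ is torsion.
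\item If $\kappa_E$ has level $p^r$ in $A$, then integration of the constant function $1$ identifies $H^i_E(A)$ with the $\mf m$-part of the cohomology of $Y_E(r)$ with coefficients in $A$ and the corresponding Nebentype.
\item For $A=\Lambda$ or its weight two specializations there are compatible Hecke-equivariant pairings $[\ ,\ ]$. They put the two sign eigenspaces $H^1_\Q(A)^\pm$ in perfect duality, and identify $H^1_K(A)$ with $\Hom_A(H^2_K(A),A)$.
\end{enumerate}

At level $p^r$, the pairing $[x,y]$ is the Poincar\'e pairing of $x$ with the Atkin--Lehner transform of $U_p^{-r}y$, twisted by the inverse central character and rescaled by a root of unity. The trace from level $p^{r+1}$ to level $p^r$ produces one factor $U_p$, which gives compatibility in $r$, as in \cite{Oht}. Because $p\nmid h$, the central character over $K$ is determined by the Nebentype and $\mf m$. It is the base change of the one over $\Q$.

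By (H1), we have $H^1_K(\Lambda)=\M[t]$ and $H^2_K(\Lambda)=\M/t\M$. The natural map between these two modules is the Bockstein operator
\[
\partial:H^1_K(\Lambda)\to H^2_K(\Lambda)
\]
of the sequence $0\to\Lambda\xrightarrow{t}\Lambda_K/t^2\to\Lambda\to0$.

\subsection{Harmonic forms and periods}

Let $f=f_P$ and $F=F_P$. Let $\mc H_2\subset\mc H_3=\{(x,y):x\in\C,\ y>0\}$ be the locus where $x$ is real, and put $\mc K(y)=yK_1(y)$, with $K_1$ the Bessel function. Then $\mc K(0)=1$ and $\mc K'(y)=-yK_0(y)$. The harmonic $1$-forms attached to $f$ and $F$ are
\[
\omega_f=d\sum_{n\ge1}\frac{a_\Q(n)}n\,\mb e(n\tau),\qquad
\omega_F=d\sum_{\nu\in K^\times}\frac{a_K(\nu\mf a)}{N(\nu\mf a)}\,\mc K\!\left(\frac{4\pi|\nu|y}{\sqrt D}\right)\mb e\!\left(\tr\frac{\nu x}\delta\right),
\]
the latter on the component indexed by the ideal $\mf a$. They decrease rapidly and so define compactly supported classes. The generalized $F$-eigenspaces in $H^1$ and $H^2$ are the lines spanned by $\omega_F$ and $*\omega_F$ (see \cite{H94L,Urb}). Let $\omega_f^\pm$ be the even and odd parts of $\omega_f$.

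By mod $p$ multiplicity one \cite[Theorem 2.1]{Wil}, \cite[\S3]{EPW}, each of $H^1_\Q(\Lambda)^\pm$ is free of rank one over $\T$. Choose generators $h^\pm$. By (H3), the form $\tau(T)=[Th^+,h^-]$ generates $\T^*=\Hom_\Lambda(\T,\Lambda)$. Let $(T_i)$ and $(T_i^\vee)$ be $\Lambda$-bases of $\T$ which are dual for $\tau$. For an element $x$ of a $\T$-module $H$, put
\[
\Delta x=\sum_iT_ix\otimes T_i^\vee\in H\otimes_\Lambda\T.
\]
This is an eigenvector with values in $\T$. For every $\Lambda$-linear map $\ell:H\to\Lambda$ we have
\begin{equation}\label{dual}
\ell(Tx)=\tau\bigl(T\cdot\ell(\Delta x)\bigr)\qquad(T\in\T).
\end{equation}

Put $\phi^\pm=\Delta h^\pm$. Their specializations are primitive eigenclasses, and we define the canonical periods by $\phi_P^\pm=\omega_f^\pm/\Omega_P^\pm$. Write $\sum_iP(T_i^\vee)T_i=H_Pe_P$, where $e_P$ is the idempotent of $P$ and $H_P\in\O'$. Since $\tau(H_Pe_P)=1$, we obtain Hida's formula
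\begin{equation}\label{hida}
[\omega_f^+,\omega_f^-]=H_P\,\Omega_P^+\Omega_P^-.
\end{equation}

\subsection{Rankin--Selberg integrals}

Let $d\in\{1,2\}$. Let $\Omega$ be a rapidly decreasing form of top degree on an arithmetic quotient $\Gamma\backslash\mc H_{d+1}$, and let $\Omega_0(y)\,dx\,dy$ be its mean over $x$. Unfolding the Eisenstein series at $\infty$ gives
\begin{equation}\label{RS}
\int\Omega=d\cdot\vol(\Gamma\backslash\mc H_{d+1})\cdot\Res_{s=1}\int_0^\infty\Omega_0(y)y^{ds}\,dy.
\end{equation}
Comparing Euler factors at split and inert primes also gives, for a Dirichlet character $\chi$ of $p$-power conductor,
\begin{equation}\label{factor}
\sum_{\substack{j\ge1\\(j,S)=1}}\frac{a_K(j)\,(\alpha\psi\epsilon\chi)^{-1}(j)}{j^{s+1}}=\frac{L_S(s,\ad(f)\otimes\alpha\chi^{-1})\,L_S(s,\chi^{-1})}{L_S(2s,\chi^{-2})}.
\end{equation}

The next formulas are those of \cite{H81,Urb} at our level.

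\begin{prop}\label{pet}
If $\eta_P$ has conductor $p^r$ with $r\ge2$, then
\begin{align*}
[\omega_f^+,\omega_f^-]&\sim\pi^{-1}p^{3r/2+1}L_S(1,\ad(f)),\\
[\omega_F,*\omega_F]&\sim\pi^{-1}p^{3r+2}L_S(1,\ad(f))\,L_S(1,\ad(f)\otimes\alpha).
\end{align*}
\end{prop}

\begin{proof}
Let $d=[E:\Q]$, let $\Pi$ be the automorphic representation over $E$, and let $b(\mf a)$ be the Fourier coefficients of the twisted Atkin--Lehner transform.

We compute $b(1)$ by the local functional equations. Up to units, a place $v\mid\Sigma$ contributes $\varepsilon(\frac12,\Pi_v)$ times the leading coefficient of its Euler polynomial. This is a $p$-adic unit \cite[\S6]{Del}. A place above $p$ contributes $G(\eta_P)a_p^{-r}$ up to a unit, and $G(\eta_P)\sim p^{r/2}$ because $r\ge2$. Thus $b(1)\sim p^{dr/2}$.

Apply \eqref{RS} on each component of $Y_E(r)$. At $s=1$ the archimedean integral is a unit times $8\pi^2\int_0^\infty e^{-4\pi y}y\,dy=\frac12$ for $E=\Q$, and a unit times $\int_0^\infty y^3(K_0^2+K_1^2)\,dy=1$ for $E=K$. The Dirichlet series is
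\[
\sum_{\mf a}\frac{a_E(\mf a)b(\mf a)}{N\mf a^{s+1}}=b(1)\,(1-p^{-s})^{-d}\,\frac{L_S(s,\ad\Pi)\,\zeta_{E,S}(s)}{\zeta_{E,S}(2s)}.
\]
Each component has volume $\sim\pi^{-d}\zeta_E(2)p^{dr}\prod_{v\mid S}(1+Nv^{-1})$, and $\Res_{s=1}\zeta_E(s)\sim\pi^{d-1}$. The Euler factors at $S$ cancel, leaving $\pi^{-1}b(1)p^{d(r+1)}L_S(1,\ad\Pi)$ up to a unit.
\end{proof}

Both sides of each formula are non-zero, by (H3) and multiplicity one.

\subsection{A generation theorem}

For a prime $\ell\nmid Q$, let $\Gamma_1(Q)[\frac1\ell]$ be the group of matrices in $\SL_2(\Z[\frac1\ell])$ congruent to $\sm1*01$ modulo $Q$. We use the congruence subgroup property in the following form.

\begin{thm}[Vaserstein \cite{Vas}, Liehl \cite{Lie}]\label{vas}
The group $\Gamma_1(Q)[\frac1\ell]$ is generated by the matrices $\sm1x01$ and $\sm10{Qx}1$ with $x\in\Z[\frac1\ell]$.
\end{thm}

\section{The evaluation map}\label{3}

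\subsection{Twisted restriction to \texorpdfstring{$\Q$}{Q}}

Put $\xi=(\alpha\psi')^{-1}$. Let $m$ be the least common multiple of its conductor and the primes in $\Sigma$. The Gauss sum $G_m=\sum_{x\in(\Z/m)^\times}\xi^{-1}(x)\mb e(x/m)$ is a $p$-adic unit. Choose $\vartheta\in\O_K$ with $\vartheta-\bar\vartheta=\delta$, and put $u_x=u(x\vartheta/m)$. Let $R$ be a positive integer divisible by $m^2\mf n_K$ whose prime factors are those in $\Sigma$.

For $\Psi\in H^i_K(A)$, restrict to the principal component and then to $\mc H_2$, and put
\[
\widetilde\Psi(\varphi)=\sum_{x\in(\Z/m)^\times}\xi^{-1}(x)\,u_x^*\bigl(\Psi(\varphi|u_x^{-1})\bigr).
\]
If $\gamma=\sm abcd\in\Gamma_0(Rp)$, then $u_x\gamma u_{d^2x}^{-1}$ has level $\mf n_Kp$, and its lower right entry is $d$ modulo $\mf n_K$. The resulting factor $\psi'(d)^2\xi(d)^2$ is $1$. Hence
\[
\widetilde\Psi\in H^i_c(\Gamma_0(Rp)\backslash\mc H_2,\mc D(A)),
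\]
with no tame character.

For a character $\theta$ of $\Z_p^\times$, extended by zero to $\Z_p$, put $\varphi_\theta(z_1,z_2)=\theta(z_1-z_2)$. Over a $\Lambda$-algebra, and for $\gamma\in\Gamma_0(p)$, we have
\begin{equation}\label{transf}
\varphi_{\kappa\chi}|\gamma=\chi\bigl((cz_1+d)(cz_2+d)\bigr)^{-1}\varphi_{\kappa\chi}.
\end{equation}
In particular $\varphi_\kappa$ is invariant. This is the function used in \cite{Lee}.

\begin{defn}
The evaluation map $\LL:H^2_K(\Lambda)\to\Lambda$ is given by
\[
\LL(\Psi)=\int_{\Gamma_0(Rp)\backslash\mc H_2}\widetilde\Psi(\varphi_\kappa).
\]
The same formula defines $\LL$ over any finite $\Lambda$-algebra.
\end{defn}

\subsection{Specialization in weight two}

Let $\Psi$ correspond to $\omega_F$ under (H2), where $F=F_P$. The equation $U_p^n\Psi=a_p^{2n}\Psi$ says that the value of $\Psi$ on $b+p^n\O_{K,p}$ is $a_p^{-2n}$ times the pullback of $\omega_F$ by $\sm1{-b}0{p^n}$. Extend $a_K$ multiplicatively to $\O_K[\frac1p]$. For locally constant $\varphi$, the class $\Psi(\varphi)$ is then obtained from the series for $\omega_F$ by summing over $\nu\in\O_K[\frac1p]$ and inserting the factor
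\[
\int_{\O_{K,p}}\varphi(z)\,\mb e\bigl(-\{\tr(\nu z/\delta)\}_p\bigr)\,dz.
\]

Take $\varphi=\varphi_\theta$, where $\theta$ has conductor $p^n>1$. Only the terms with $\nu\in\Q$ survive averaging over $\operatorname{Re}x$. For these the factor vanishes unless $\nu=j/p^n$ with $p\nmid j$, and then it equals $p^{-n}G(\theta)\theta(-\delta/j)$. The twist multiplies such a term by $G_m\xi(j)\xi(p)^{-n}$. So the mean of $\widetilde\Psi(\varphi_\theta)$ is the restriction to $\mc H_2$ of $dI_\theta$, where
\begin{equation}\label{mean}
I_\theta=p^nA_\theta\sum_{\substack{j\in\Z\\(j,S)=1}}\frac{a_K(j)\,(\xi\theta^{-1})(j)}{j^2}\,\mc K(\lambda|j|y)\,e^{i\lambda j\operatorname{Im}x},
\end{equation}
\[
\lambda=\frac{4\pi}{p^n\sqrt D},\qquad A_\theta=G_m\,\theta(-\delta)\,G(\theta)\left(\frac{\psi'(p)}{a_p^2}\right)^n.
\]
For the class corresponding to $*\omega_F$, the mean is the restriction of $*dI_\theta$.

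\begin{prop}\label{value}
If $\eta_P$ has conductor $p^r$ with $r\ge2$, then
\[
\LL(*\omega_F)\sim p^{3r/2+1}L_S(1,\ad(f)\otimes\alpha).
\]
\end{prop}

\begin{proof}
Take $\theta=\eta_P$. Then $\xi\theta^{-1}=(\alpha\psi\epsilon)^{-1}$ is odd, and the restriction of $*dI_\theta$ to $\mc H_2$ is
\[
\pm2i\lambda p^rA_\theta\sum_{j\ge1,\ (j,S)=1}\frac{a_K(j)\,(\xi\theta^{-1})(j)}j\,\mc K(\lambda jy)\,\frac{dx\,dy}y.
\]
We have $\int_0^\infty\mc K(y)\,dy=\pi/2$, and $\Gamma_0(Rp)$ has covolume $\frac\pi3Rp\prod_{q\in S}(1+q^{-1})$. Now \eqref{RS} and \eqref{factor} give $\LL(*\omega_F)=\pm2iRp^{r+1}A_\theta L_S(1,\ad(f)\otimes\alpha)$.
\end{proof}

\begin{prop}\label{kills}
The map $\LL$ vanishes on $J\cdot H^2_K(\Lambda)$.
\end{prop}

\begin{proof}
It suffices to check this after specializing at each character $\epsilon$ of finite order and tensoring with $\C$. The cohomology is then a sum over cuspidal representations $\Pi$ with central character $(\psi\epsilon)\circ N_{K/\Q}$. On the $\Pi$-part, $\LL$ is a period of a vector of $\Pi$ over $\GL_2/\Q$ against $(\alpha\psi\epsilon)^{-1}\circ\det$. If it is non-zero, then the Galois conjugate of $\Pi$ is $\Pi^\vee\otimes(\psi\epsilon\circ N_{K/\Q})$ by \cite{Fli88,Fli91}. This representation is $\Pi$ itself. So $\Pi$ is a base change \cite{Lan}, and its infinity type shows that it comes from a weight two newform $g$.

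The residual representation of $g$ is $\bar\rho$ or $\bar\rho\otimes\alpha$, and after twisting we may assume that it is $\bar\rho$. Its Nebentype is then $\psi\epsilon$. It is unramified outside $S$, and its component at $p$ is that of $\Pi$ at either place above $p$. By \S\ref{hecke}, $g$ gives a weight two point $P$, and the $\mf m$-part of $\Pi$ is spanned by $F_P$. This is killed by $J$.
\end{proof}

\section{The period relation in families}\label{4}

\subsection{Non-vanishing modulo \texorpdfstring{$p$}{p}}

We need one twist at which two $L$-values are both units. Non-vanishing of this kind, and the generation of homology by modular symbols with prime power denominators, are studied in \cite{Sun,KS} and in the recent preprint \cite{CD}, which also uses the congruence subgroup property. We give a direct proof of the case we need. The trace argument goes back to Washington \cite{Was}.

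A \emph{symbol of level $Q$} is a function $s:\mb P^1(\Q)\to\F$ with $s(\infty)=0$, whose differences $s\{r,r'\}=s(r')-s(r)$ satisfy
\[
s\{\gamma r,\gamma r'\}=\mu(d)\,s\{r,r'\}\qquad\text{for }\gamma=\sm abcd\in\Gamma_0(Q),
\]
with $\mu$ a character modulo $Q$. We say that $s$ \emph{belongs to $\bar\rho$} if $T_\ell s=\tr\bar\rho(\mathrm{Frob}_\ell)s$ for all large primes $\ell\equiv1\pmod Q$.

A non-zero symbol belonging to $\bar\rho$ is not invariant, as a function, under any $\Gamma(Q_1)$. Otherwise $T_\ell s=2s$ for $\ell\equiv1\pmod{pQQ_1}$. Then $\bar\rho$ would be unipotent over a cyclotomic field, contrary to absolute irreducibility.

\begin{prop}\label{nv}
Let $s\ne0$ be an even symbol of level $Q$ belonging to $\bar\rho$. Assume that $3\nmid Q$ or $U_3s=0$. Then for all large $n$, and every even character $\chi$ of conductor $3^n$ with values in $\overline\F^\times$,
\[
\sum_{b\in(\Z/3^n)^\times}\chi(b)\,s(b/3^n)\ne0.
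\]
\end{prop}

\begin{proof}
Let $3^k$ be the exact power of $3$ dividing $|\F^\times|$. We may assume that $k\ge1$. Put
\[
s^\flat(r)=s(r)-\tfrac13\sum_{j\bmod3}s(r+j/3).
\]
This is a symbol of level $Q_1=9^kQ$ belonging to $\bar\rho$. Write $Q_1=3^eQ'$ with $3\nmid Q'$.

\emph{Step 1: $s^\flat\ne0$.} If $U_3s=0$, then $s^\flat=s$. Suppose that $3\nmid Q$ and $s^\flat=0$. Then the differences of $s$ are invariant under $\Gamma_1(Q)$ and $u(\frac13)$. These generate $\Gamma_1(Q)[\frac13]$, by strong approximation and the maximality of $\SL_2(\Z_3)$ in $\SL_2(\Q_3)$. The homomorphism $\gamma\mapsto s(\gamma\infty)$ on this group vanishes on every element which fixes a cusp. It is zero by Theorem \ref{vas}. So $s$ is $\Gamma_1(Q)$-invariant, a contradiction.

\emph{Step 2: if the proposition fails, there are arbitrarily long intervals of $n$ on which $s^\flat(b/3^n)=0$ for all $b$ prime to $3$.}
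Suppose that the sum vanishes for some $\chi$, for each $n$ in an infinite set $\mc N$ of large integers. We may assume that the primitive $3^k$-th root of unity $\zeta=\chi(1+3^{n-k})$ is the same for all of them. For $\nu\in(\Z/3^k)^\times$, put
\[
\sigma_\nu(r)=\sum_{j\bmod3^k}\zeta^{\nu j}s(r+j/3^k).
\]
Then $\sum_\nu\sigma_\nu=3^ks^\flat$ and $\sigma_\nu(r+3^{-k})=\zeta^{-\nu}\sigma_\nu(r)$. Moving $\gamma$ past $u(j/3^k)$ gives
\begin{equation}\label{law}
\sigma_{\nu d^2}\{\gamma r,\gamma r'\}=\mu(d)\,\sigma_\nu\{r,r'\}\qquad(\gamma\in\Gamma_0(Q_1)).
\end{equation}
Multiply the vanishing sum by $\chi(b)^{-1}$ and take the trace from $\F(\chi)$ to $\F$. Roots of unity of $3$-power order outside $\F$ have trace zero. As $s$ is even, we get
\begin{equation}\label{zero}
\sigma_\nu(b/3^n)=0\qquad\text{if }n\in\mc N\text{ and }\nu b\equiv1\pmod{3^k}.
\end{equation}

Shrink $\mc N$ so that every positive difference $l$ of two of its elements satisfies $l\ge k$ and $3^l\equiv1\pmod{wQ'}$ for all $w\in[1,3^k]$ prime to $3$. Take $n_1$ and $n_1+l$ in $\mc N$. Let $(n_1+k)/2\le n\le n_1-k$, and put $i=n_1-n$. Given $\nu$ and $b$ prime to $3$, choose $w\in[1,3^k]$ with $w\equiv\nu b^2\pmod{3^k}$, and put
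\[
b'=b+3^iw,\qquad c=3^n\,\frac{3^l-1}w,\qquad d=3^i-b\,\frac{3^l-1}w.
\]
Then
\[
cb+d3^n=3^{n_1},\qquad cb'+d3^n=3^{n_1+l},\qquad d\equiv b/w\pmod{3^k}.
\]
Hence $(c,d)$ is the bottom row of some $\gamma\in\Gamma_0(Q_1)$. The cusps $\gamma(b/3^n)$ and $\gamma(b'/3^n)$ have denominators $3^{n_1}$ and $3^{n_1+l}$, and numerators congruent to $b/d$ modulo $3^k$. Since $\nu d^2\cdot b/d\equiv1$, equations \eqref{law} and \eqref{zero} give $\sigma_\nu(b'/3^n)=\sigma_\nu(b/3^n)$.

We can iterate with the same $w$, because $i\ge k$. Thus $\sigma_\nu(b/3^n)$ depends only on $b$ modulo $3^i$. But $i\le n-k$, and adding $3^{n-k}$ to $b$ multiplies this value by $\zeta^{-\nu}\ne1$. So the value is zero. Summing over $\nu$ and letting $n_1$ grow proves the claim.

\emph{Step 3: such intervals do not exist.} By Step 1, the homomorphism $\gamma\mapsto s^\flat(\gamma\infty)$ on $\Gamma_1(Q_1)$ is non-zero on every congruence subgroup. So it is non-zero on some $g_0$ which is as close as we please, $3$-adically, to $\mathrm{diag}(1+Q_1,(1+Q_1)^{-1})$. Then $\Q(g_0)$ is a real quadratic field in which $3$ splits. The fixed points of $g_0$ in $\mb P^1(\Q_3)$ are irrational, and one of them, say $z$, is congruent to $\infty$ modulo $3^e$. A suitable power of a $3$-unit of norm one in $\Q(g_0)$ is an element $g_1\in\Gamma_1(Q')[\frac13]$ which commutes with $g_0$, has eigenvalues of $3$-adic valuations $\pm v\ne0$, and attracts towards $z$. We take $v>0$.

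The generators in Theorem \ref{vas} fix $\infty$ or $0$. So $\infty$ is joined to $g_0\infty$ by a finite path of edges $\{g\infty,g0\}$ with $g\in\Gamma_1(Q')[\frac13]$. Apply $g_1^j$, with $j$ large. We obtain a path of such edges from $r=g_1^j\infty$ to $g_0r$, all of whose vertices are $3$-adically close to $z$.

For each edge $\{g\infty,g0\}$ of the new path, the denominator of $g\infty$ is divisible by $Q'$ and by $3^e$. An element of $\Gamma_0(Q_1)$ therefore moves the edge to $\{\infty,b/3^n\}$. Here $\pm3^n$ is the determinant of primitive integer vectors representing the two endpoints, so $n=2vj+O(1)$. By Step 2, we can choose $j$ so that $s^\flat$ vanishes on every edge. Then $s^\flat(g_0\infty)=s^\flat\{r,g_0r\}=0$, contrary to the choice of $g_0$.
\end{proof}

\begin{cor}\label{unit}
There are an even character $\chi_0$ of $3$-power conductor and units $\ell^\pm\in\T^\times$ such that, for all weight two points $P$,
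\[
P(\ell^+)=\frac{L(1,f_P\otimes\chi_0)}{\Omega_P^+},\qquad P(\ell^-)=\frac{L(1,f_P\otimes\alpha\chi_0)}{\Omega_P^-}.
\]
Here the $L$-functions are the twisted Dirichlet series of $f_P$.
\end{cor}

\begin{proof}
Let $\mb s^\pm(r)\in\T$ be the total mass of $\phi^\pm$ on the path from $\infty$ to $r$. Put $\mb s'(r)=\sum_{x\bmod D}\alpha(x)\mb s^-(r+x/D)$. The reductions of $\mb s^\pm$ modulo $\mf m$ are non-zero by (H2). So is that of $\mb s'$: since $U_q=0$ for $q\mid D$, twisting a second time returns $-D\mb s^-$.

The reductions of $\mb s^+$ and $\mb s'$ are even and belong to $\bar\rho$. They have level prime to $3$ if $3\notin\Sigma$, and are killed by $U_3$ otherwise. By Proposition \ref{nv}, both $\sum_b\chi_0^{-1}(b)\mb s^+(b/3^n)$ and $\sum_b\chi_0^{-1}(b)\mb s'(b/3^n)$ are units for any even $\chi_0$ of large conductor $3^n$. Adjoin the values of $\chi_0$ and $\mu_{3^n}$ to $\O$. Dividing by Gauss sums, which are $p$-adic units, gives $\ell^\pm$ by Birch's formula.
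\end{proof}

\subsection{The base-change eigenclass}

By (H3) there is a class $Z\in H^1_K(\Lambda)$ with $[Z,\cdot\,]=\LL$. Proposition \ref{kills} shows that $Z\in\M_\bc$, so $\T$ acts on it. It also gives a Hecke-equivariant map
\[
\Theta:\M\to\T^*,\qquad\Theta(y)(T)=\LL(Ty)=[TZ,y].
\]

\begin{thm}\label{period}
\leavevmode
\begin{enumerate}
\item There is a unit $v\in\T^\times$ such that $\Phi=v^{-1}\Delta Z\in H^1_K(\Lambda)\otimes_\Lambda\T$ satisfies
\[
\Phi_P=\frac{\omega_{F_P}}{\Omega_P^+\Omega_P^-}
\]
at every weight two point. Each $\Phi_P$ is a primitive integral class.
\item The map $\Theta$ induces an isomorphism $\M^\bc\cong\T^*$, and $\M_\bc$ is free over $\T$ on $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By multiplicity one, $(\Delta Z)_P=v_P\,\omega_{F_P}/(\Omega_P^+\Omega_P^-)$ for some $v_P\in\C$.

Birch's formula over $K$ expresses $L(1,F_P\otimes\chi_0\circ N_{K/\Q})$ as a linear combination of the integrals of $\omega_{F_P}$ along vertical geodesics in the $h$ components. Since $\mc K(0)=1$, the coefficients are character values divided by $|\O_K^\times|$ and by a Gauss sum of conductor prime to $p$. So they lie in $\O$, and they do not depend on $P$. Taking the same combination of total masses defines a functional $\ell:H^1_K(A)\to A$, compatibly in $A$. We have
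\[
L(s,F_P\otimes\chi_0\circ N_{K/\Q})=L(s,f_P\otimes\chi_0)\,L(s,f_P\otimes\alpha\chi_0).
\]
By Corollary \ref{unit}, it follows that $v_P=P(v)$ for the element $v=\ell(\Delta Z)/(\ell^+\ell^-)$ of $\T$.

Now choose $P$ with $\eta_P$ of conductor at least $p^2$. Propositions \ref{pet} and \ref{value}, followed by \eqref{hida}, give
\[
(\Delta Z)_P=H_Pe_PZ=H_P\,\frac{\LL(*\omega_F)}{[\omega_F,*\omega_F]}\,\omega_F\sim\frac{H_P\,\omega_F}{[\omega_f^+,\omega_f^-]}=\frac{\omega_F}{\Omega_P^+\Omega_P^-}.
\]
So $P(v)$ is a unit, and $v$ is a unit because $\T$ is local. Finally, $\ell(\Phi)=\ell^+\ell^-$ is a unit, so every $\Phi_P$ is primitive.

(2) Specialize along the augmentation $\Lambda\to\O$. By (H3), the functional $\ell$ on $H^1_K(\O)$ is the pairing with an element of $H^2_K(\O)$. By (H1), this element lifts to some $y\in\M$. Equation \eqref{dual} shows that $\Theta(y)\equiv\ell(\Delta Z)\,\tau$ modulo the augmentation ideal. As $\ell(\Delta Z)$ is a unit, $\Theta(y)$ generates $\T^*$. Thus $\Theta$ induces a surjection $\M^\bc\to\T^*$.

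The fibre of $\M/J\M$ at a weight two point has dimension one. Every component of the reduced ring $\T$ contains such a point, so $\M^\bc$ has rank at most one on each component. It is torsion-free over $\Lambda$, so the surjection is an isomorphism. By (H3),
\[
\M_\bc=\Hom_\Lambda(\M/t\M,\Lambda)[J]=\Hom_\Lambda(\M^\bc,\Lambda)=\T Z.\qedhere
\]
\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function at the non-critical point}\label{5}

In this section the entries of a matrix $\gamma$ are written $a_\gamma,b_\gamma,c_\gamma,d_\gamma$. We regard $\mc C(A)$ as a left module by $\gamma\varphi=\varphi|\gamma^{-1}$. For a finite $\T$-algebra $A$, a congruence subgroup $\Gamma\subset\Gamma_0(Rp)$ and a class $x\in H^1(\Gamma,\mc C(A))$, put
\[
\langle x\rangle_\Gamma=\int_{\Gamma\backslash\mc H_2}\widetilde\Phi\cup x\in A.
\]
Signs written $\pm$ depend only on orientations.

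\subsection{The Asai measure}

Fix an integer $c>1$, prime to $6R$, which is a primitive root modulo $p^2$. Let $L=Rp^n$ with $n\ge1$. For $a\in(\Z/L)^\times$, consider the Siegel function
\[
g_a=q^{1/12}\bigl(1-\mb e(\tfrac aL)\bigr)\prod_{j\ge1}\bigl(1-q^j\mb e(\tfrac aL)\bigr)\bigl(1-q^j\mb e(-\tfrac aL)\bigr).
\]
Then ${}_cg_a=g_a^{c^2}/g_{ca}$ is a modular unit for $\Gamma_1(L)$, and the units ${}_cg_1$ are norm-compatible in $n$ up to constants \cite[\S1]{Kat}, \cite[\S2.2]{LLZ}. Write $[g]$ for the class of $\frac1{2\pi i}d\log g$.

Let $\chi_n$ be the tautological character with values in $\T[(\Z/p^n)^\times]$. By \eqref{transf}, the function $\varphi_{\kappa\chi_n}$ is fixed by $\Gamma_1(L)$. The projection formula shows that the elements
\[
\mc A_n=\bigl\langle[{}_cg_1]\,\varphi_{\kappa\chi_n}\bigr\rangle_{\Gamma_1(L)}\in\T[(\Z/p^n)^\times]
\]
are compatible. Let $\mc A$ be the image of their limit in the factor $\mc R$ of $\T[[\Z_p^\times]]$ on which $\mu_{p-1}$ acts by $\omega$. For a single form, this is a variant of the measure of \cite{LW}.

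We also need the Bernoulli measures
\[
E_{k}(b)=\frac{L^{k-1}}k\Bigl(B_k(\{b/L\})-c^kB_k(\{c^{-1}b/L\})\Bigr),\qquad b\in(\Z/L)^\times.
\]
They satisfy $E_2(b)\equiv bE_1(b)\pmod{p^n}$ \cite[Chapter 2]{Lang}. Define $\zeta_c\in\mc R$ by
\begin{equation}\label{zeta}
\zeta_c(\chi)=\chi(c)\bigl(c+\chi(c)\bigr)\int\chi^{-1}\,dE_1.
\end{equation}
For $\chi$ of finite order, $\zeta_c(\chi)=(c^2-\chi(c)^2)L_S(0,\chi^{-1})$. The $p$-adic zeta function has residue $1-1/p$, and $(1-1/p)\log_pc$ is a unit. So $\zeta_c$ is a unit times
\[
\mc E_\Sigma(\chi)=\prod_{q\in\Sigma}\bigl(1-\chi(q)^{-1}\bigr).
\]
In particular $\zeta_c(\id)$ is a non-zero element of $\Z_p$.

\begin{prop}\label{asai}
There is a unique $\mc L_p\in\mc R[1/\mc E_\Sigma]$ satisfying \eqref{interp}. It is given by
\[
\mc A(\chi)=\pm\frac{G_m}{2\delta}\,(\kappa\chi)(-\delta)\,\zeta_c(\chi)\,\mc L_p(\chi).
\]
\end{prop}

\begin{proof}
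The points in \eqref{interp} are Zariski dense, so it suffices to compute $\mc A$ at one of them. Let $\chi$ have conductor $p^n$. Then $\theta=\eta_P\chi$ has the same conductor. Taking the trace to $\Gamma_0(L)$ gives
\[
\mc A(P,\chi)=\frac{c^2-\chi(c)^2}2\int_{\Gamma_0(L)\backslash\mc H_2}\widetilde\Phi_P(\varphi_\theta)\wedge\sum_a\chi(a)^{-2}[g_a].
\]
The class $[g_a]$ is represented by $\frac1{2\pi}{*d}\log|g_a|$. By Kronecker's limit formula, the series $\sum_{i,j\in\Z}y^s|i\tau+j+a/L|^{-2s}$ vanishes at $s=0$ and has derivative $-2\log|g_a|$ there. Hence $\sum_a\chi(a)^{-2}[g_a]$ is represented by the value at $s=0$ of
\[
\frac1{2\pi}L_S(2s,\chi^{-2})\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(L)}\chi(d_\gamma)^{-2}\,\gamma^*(y^{s-1}dx).
\]
Unfold for large $s$ and use Theorem \ref{period}. The integral above becomes the value at $s=0$ of
\[
\pm\frac{L_S(2s,\chi^{-2})}{2\pi\,\Omega_P^+\Omega_P^-}\int_0^\infty\frac{\partial I_\theta}{\partial y}(0,y)\,y^{s-1}\,dy.
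\]
The character $\xi\theta^{-1}$ in \eqref{mean} is now even, and $\int_0^\infty K_0(y)\,dy=\pi/2$. By \eqref{factor}, this value is
\[
\pm\frac{2\pi}{\sqrt D}\,A_\theta\,\frac{L_S(0,\ad(f_P)\otimes\alpha\chi^{-1})\,L_S(0,\chi^{-1})}{\Omega_P^+\Omega_P^-}.
\]
Inserting the definition of $A_\theta$ gives the result.
\end{proof}

Thus $\mc L=\mc L_p(\id)$ is defined, a priori in $\T[1/p]$.

\subsection{Siegel units modulo \texorpdfstring{$p^n$}{p\^{}n}}

The proof of the next lemma uses Ihara's amalgam, as in \cite{Rib}.

\begin{lem}\label{siegel}
For every $\gamma\in\Gamma_1(L)$,
\[
\sum_{a\in(\Z/L)^\times}a^{-2}\,[{}_cg_a](\gamma)\equiv\frac{\zeta_c(\id)}2\cdot\frac{c_\gamma}L\pmod{p^n}.
\]
\end{lem}

\begin{proof}
Denote the left side by $x(\gamma)\in\Z/p^n$. Choose a prime $\ell\equiv1\pmod L$, put $V=\sm\ell001$, and let $k_a(\tau)=g_a(\tau)^\ell/g_a(\ell\tau)$. Comparing divisors and leading terms of elliptic functions shows that $k_a^{12}$ is a constant multiple of
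\[
\frac{\eta(\tau)^{24\ell}}{\eta(\ell\tau)^{24}}\prod_{j=1}^{\ell-1}\bigl(\wp(a/L;\tau)-\wp(j/\ell;\tau)\bigr)^{-6},
\]
where $\eta$ is Dedekind's function. So $k_a^{12}$ is a modular unit for $\Gamma_1(L)\cap\Gamma_0(\ell)$, and $[k_a]$ is $p$-integral. On this group,
\[
c^2[k_a]-[k_{ca}]=\ell\,[{}_cg_a]-V^*[{}_cg_a].
\]
Multiply by $a^{-2}$ and sum over $a$. The left side vanishes modulo $p^n$, and so $x=V^*x$.

The group $\Gamma_1(L)[\frac1\ell]$ is the amalgam of $\Gamma_1(L)$ and $V^{-1}\Gamma_1(L)V$ along $\Gamma_1(L)\cap\Gamma_0(\ell)$ \cite[II.1.4]{Ser}. Hence $x$ extends to a homomorphism on it. So does the right side of the lemma. By Theorem \ref{vas}, it suffices to compare the two on $\sm1101$ and $\sm10L1$.

On the first matrix, $x$ takes the value $\frac{c^2-1}{12}\sum_aa^{-2}$. This is zero because $p\ge5$. The order of $g_a$ at the cusp $0$ gives $[g_a]\sm10L1=-\frac L2B_2(\{a/L\})$. Substituting $b=ca$, we find
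\[
x\sm10L1=c^2\sum_bb^{-2}E_2(b)=c^2\sum_bb^{-1}E_1(b).
\]
By \eqref{zeta}, this is $\zeta_c(\id)/2$ modulo $p^n$.
\end{proof}

\subsection{The residue formula}

\begin{thm}\label{residue}
We have
\[
\LL(\partial\Phi)=\pm2R\,G_m\,\kappa(-\delta)\,\mc L.
\]
In particular $\mc L\in\T$, and $\mc L$ is a unit multiple of $\LL(\partial\Phi)$.
\end{thm}

\begin{proof}
Our choice of $t$ gives
\[
\kappa_K(x_1,x_2)\equiv\kappa(x_1x_2)\Bigl(1+\frac tp\log_p\frac{x_1}{x_2}\Bigr)\pmod{t^2}.
\]
So the Bockstein of the invariant function $\varphi_\kappa$ is the cocycle $\beta_1$, where for $n\ge1$ we put
\[
\beta_n(\gamma)=\frac1{p^n}\log_p\!\left(\frac{a_\gamma-c_\gamma z_1}{a_\gamma-c_\gamma z_2}\right)\varphi_\kappa\in\mc C(\Lambda),\qquad\gamma\in\Gamma_0(Rp^n).
\]
Twisted restriction commutes with $\partial$, and $\partial$ vanishes on trivial coefficients. The Leibniz rule therefore gives $\LL(\partial\Phi)=\pm\langle\beta_1\rangle_{\Gamma_0(Rp)}$.

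The restriction of $\beta_1$ to $\Gamma_0(L)$ is $p^{n-1}\beta_n$, and this subgroup has index $p^{n-1}$. Since $\T$ has no $p$-torsion, we obtain
\begin{equation}\label{bock}
\LL(\partial\Phi)=\pm\langle\beta_n\rangle_{\Gamma_0(L)}\qquad\text{for every }n.
\end{equation}
Expanding the logarithm gives
\begin{equation}\label{linear}
\beta_n(\gamma)\equiv-\frac{c_\gamma d_\gamma}{p^n}\,(z_1-z_2)\,\varphi_\kappa=-R\cdot\frac{c_\gamma d_\gamma}L\,\varphi_{\kappa\cdot\id}\pmod{p^n}.
\end{equation}

Let $B$ be $\Z/p^n$, with $\gamma\in\Gamma_0(L)$ acting by $d_\gamma^2$. By \eqref{transf}, the map $B\to\mc C(\T/p^n)$ sending $1$ to $\varphi_{\kappa\cdot\id}$ is equivariant. Let $x\in H^1(\Gamma_0(L),B)$ be the corestriction of $[{}_cg_1]$. Then
\[
\mc A(\id)\equiv\tfrac12\langle x\,\varphi_{\kappa\cdot\id}\rangle_{\Gamma_0(L)}\pmod{p^n},
\]
where the factor $\frac12$ accounts for $-1\in\Gamma_0(L)$.

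The restriction of $x$ to $\Gamma_1(L)$ is the homomorphism in Lemma \ref{siegel}. Restriction is injective, because $\omega^2\ne1$ implies $H^1((\Z/L)^\times,B)=0$. Hence $x$ is $\zeta_c(\id)/2$ times the class of the cocycle $\gamma\mapsto c_\gamma d_\gamma/L$. By \eqref{bock} and \eqref{linear},
\[
\mc A(\id)\equiv\pm\frac{\zeta_c(\id)}{4R}\,\LL(\partial\Phi)\pmod{p^n}.
\]
This holds for all $n$, so it is an equality in $\T$. Compare with Proposition \ref{asai} at $\chi=\id$, and cancel $\zeta_c(\id)\ne0$.
\end{proof}

\section{The congruence module}\label{6}

\subsection{Proof of the Main Theorem}

By Theorem \ref{period}, the module $\M_\bc$ is free on $Z$, and $\Theta$ identifies $\M^\bc$ with $\T^*=\T\tau$. The natural map $\M_\bc\to\M^\bc$ is induced by $\partial:\M[t]\to\M/t\M$. It therefore sends $Z$ to the functional $T\mapsto\LL(\partial(TZ))$. By \eqref{dual}, this functional is
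\[
\LL(\partial\Delta Z)\,\tau=v\,\LL(\partial\Phi)\,\tau.
\]
By Theorem \ref{residue}, it is a unit multiple of $\mc L\tau$. \qed

\subsection{Intersections of components}

Let $\T_K$ be the Hecke algebra acting faithfully on $\M$. Since $\M^\bc$ is faithful over $\T$, base change gives a surjection $\T_K\to\T$. We still write $J$ for its kernel, and we view $\Spec\T$ inside $\Spec\T_K$.

\begin{cor}\label{meet}
Let $\mf P$ be a prime ideal of $\T$.
\begin{enumerate}
\item Suppose that $\M_{\mf P}$ is cyclic over $\T_{K,\mf P}$, as it is at every weight two point and every minimal prime of $\T$. Then the image of $\Ann(J)$ in $\T_{\mf P}$ is $(\mc L)$. In particular $\T_{K,\mf P}=\T_{\mf P}$ if and only if $\mc L\notin\mf P$.
\item In general, if $\mc L\in\mf P$, then $\T_{K,\mf P}\ne\T_{\mf P}$. If moreover $\mc L$ is not a zero divisor in $\T_{\mf P}$, then $\mf P$ lies on a two-dimensional irreducible component of $\Spec\T_K$ which is not contained in $\Spec\T$.
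\end{enumerate}
\end{cor}

\begin{proof}
(1) Cyclicity at the stated primes follows from multiplicity one and Nakayama's lemma. When it holds, $\M_{\mf P}\cong\T_{K,\mf P}$. The map in the Main Theorem then localizes to $\Ann(J)_{\mf P}\to\T_{\mf P}$.

(2) If $J_{\mf P}=0$, then $\mb C_{\mf P}=0$, so $\mc L\notin\mf P$. Thus $\mc L\in\mf P$ forces $(J\M)_{\mf P}\ne0$. Choose an associated prime $\mf a\subset\mf P$ of $J\M$. By (H1), $\M$ is Cohen--Macaulay of dimension two, so $\mf a$ defines a two-dimensional component. If $\mf a$ contained $J$, it would be a minimal prime of $\T$. It would not contain $\mc L$, by the assumption on zero divisors. Part (1) would then give $J_{\mf a}=0$, a contradiction.
\end{proof}

\subsection{The \texorpdfstring{$p$}{p}-adic error terms}

Let $\lambda:\T\to\mb I$ be a Hida family. The construction of \cite{Lee} evaluates $\LL$ on a chosen $\lambda$-eigenclass in degree two. Its error terms compare the specializations of this class with $\widehat\delta_2(F_P)=*\omega_{F_P}/u_2(F_P)$, where the period $u_2(F_P)$ makes the class primitive in integral cohomology modulo torsion.

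\begin{cor}\label{error}
\leavevmode
\begin{enumerate}
\item Let $\eta_P$ have conductor $p^r$ with $r\ge2$. Define $c_P\in\O'$ by $\partial\Phi_P=c_P\,\widehat\delta_2(F_P)$ modulo torsion. Then
\[
P(\mc L)\sim c_P\cdot p^{3r/2+1}\,\frac{L_S(1,\ad(f_P)\otimes\alpha)}{u_2(F_P)}.
\]
\item Suppose that every component of $\Spec\T_K$ which dominates the parallel weight space lies in $\Spec\T$. Let $\overline H$ be $H^2_K(\Lambda)$ modulo $\Lambda$-torsion. Then $\LL$ maps the $\lambda$-eigenspace of $\overline H\otimes_\Lambda\mb I$ isomorphically onto $\mb I$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows by specializing Theorem \ref{residue} and applying Proposition \ref{value}.

For (2), the generalized $F_P$-eigenspaces in $H^2$ are lines. So $H^2_K(\Lambda)$ has length one at each minimal prime of $\T$, and the assumption gives $\overline H=\M^\bc$. By Theorem \ref{period}, the map $\Theta$ identifies $\overline H\otimes_\Lambda\mb I$ with $\Hom_\Lambda(\T,\mb I)$, and $\LL$ becomes evaluation at $1$. The $\lambda$-eigenspace is $\mb I\lambda$.
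\end{proof}

\begin{rem}
In the situation of (2), the function obtained from a primitive eigenclass has no zeros. The zeros of $\mc L$, and with them the congruences with non-base-change components, are then carried entirely by the Bockstein operator.
\end{rem}

\end{document}
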